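\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, times, bm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\gm}{{\mathbf G}_m}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\one}{{\mathbf 1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf Springer's theorem for projective modules\\ on smooth affine varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
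We determine all the ranks $r$ and dimensions $d$ for which the existence of a free summand in a projective module over a smooth affine algebra of characteristic zero descends from field extensions of coprime degrees. For $r\geq 2$ the condition is $d\leq 2r-3$, with one more dimension in the ranks $2$ and $4$ singled out by the Hopf maps.
\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section*{Introduction}

Let $R$ be a smooth algebra of dimension $d$ over a field $k$, and let $P$ be a projective $R$-module of rank $r$. We say that $P$ \emph{splits} if $P\simeq P'\oplus R$, that is, if $P$ contains a unimodular element. By a theorem of Serre, this is always the case when $r>d$. For $r\leq d$, this problem and the related one of completing unimodular rows are usually studied through invariants with values in abelian groups, such as the top Chern class (\cite{Murthy}, \cite{ABH}), the Euler class (\cite[Theorem 8.14]{Morel}) and the Vaserstein symbol $Um_3(R)/E_3(R)\to W_E(R)$. The last example shows both the strength and the limits of the approach. The symbol is bijective in dimension two (\cite{SV}), but need not be injective in dimension three (\cite{RvdK}). J. Fasel proved in \cite{Fasel} that on a smooth real affine threefold it is injective precisely when the real locus has no compact component, and he traced the failure to the Hopf map. One would like to know, in each rank, up to which dimension cohomological invariants can suffice.

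All the invariants above belong to cohomology theories with transfers. A class in such a theory is zero as soon as it vanishes over finite extensions of $k$ whose degrees are coprime. Wherever splitting is governed by one of them, projective modules must therefore satisfy an analogue of Springer's theorem on quadratic forms (\cite{Springer}). In rank one this is true in all dimensions, by the norm. Our main result settles the question in all other ranks. For $r\geq 2$, set
\[
\delta(r)=\begin{cases} 2r-2 & \text{if $r=2$ or $r=4$,}\\ 2r-3 & \text{otherwise.}\end{cases}
\]

\begin{thmA}
Let $r\geq 2$.
\begin{enumerate}
\item Let $R$ be a smooth algebra of dimension $d\leq\delta(r)$ over a field $k$ of characteristic $0$, and let $P$ be a projective $R$-module of rank $r$. If $P$ splits over finite extensions of $k$ whose degrees have greatest common divisor $1$, then $P$ splits.
\item For every $d>\delta(r)$, there are a purely transcendental extension $k$ of $\C$, a smooth $k$-algebra $R$ of dimension $d$, and a projective $R$-module of rank $r$ which splits over a quadratic and over a cubic extension of $k$, but does not split.
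\end{enumerate}
\end{thmA}

We obtain (1) by showing that the Euler class in stable motivic cohomotopy is a complete obstruction for $d\leq \delta(r)$. By (2), no invariant with transfers can be complete in any larger dimension. In ranks two and three, the failure occurs already in corank one. On threefolds we can be more precise.

\begin{corB}
There are a field $k\supset\C$ and a smooth $k$-algebra $R$ of dimension $3$ carrying a non-free stably free module of rank $2$ and a non-completable unimodular row of length $4$, which become respectively free and completable over a quadratic and over a cubic extension of $k$.
\end{corB}

If we let the dimension grow, the failure occurs over arbitrary base fields of characteristic different from $2$, and is as complete as it can be.

\begin{thmC}
Let $k$ be a field of characteristic different from $2$, let $f\in k[x]$ be a nonconstant separable polynomial, and let $r$ be a positive integer which is not a power of $2$. There are a smooth $k$-algebra $R$ and a projective $R$-module $P$ of rank $r$ such that, for every field extension $K/k$, the module $P_K$ splits if and only if $f$ has a root in $K$.
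\end{thmC}

Part (1) of Theorem A is a fairly direct consequence of the suspension theorem of A. Asok, T. Bachmann and M. Hopkins (\cite{ABH}), and for $d=r$ it already follows from Morel's Euler class. The main content is part (2). We know of no earlier work on this descent problem for projective modules; for quadratic forms over semilocal rings, see \cite{GN}. Our examples in the critical dimension are defined over fields of transcendence degree $2r+5$ over $\C$. We do not determine the critical dimension over a fixed small field such as $\Q$.

We now describe the proof of (2). Like \cite{Swan}, \cite{Fasel} and \cite{AFL}, it ends with a topological obstruction. However, real points are of no use here, since orderings extend to extensions of odd degree. Moreover, the obstruction is a Whitehead or Samelson product on $S^{2r-1}$, whose degree is twice the dimension at our disposal. To get around this, we use the equivalence $\A^r\setminus 0\simeq S^{r-1}\wedge\gm^{\wedge r}$. We model the simplicial sphere by a complex of affine spaces, which we then deform to a smooth variety of the same dimension, and we put the factors $\gm$ in the base field. Suitable compact tori survive in every Zariski open subset of the parameter space, and they supply the missing dimensions.

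Several ideas come from elsewhere. Trading dimension for transcendence degree is in the spirit of N. Mohan Kumar's examples (\cite{MK}), and complexes of affine spaces appear in \cite{DW}. The quadratic equations produced by Whitehead products at the edge of the stable range were exploited in \cite{CKMVW}. Our parity arguments are close to Eckmann's work on means (\cite{Eckmann}) and to the topological proof of Arrow's theorem (\cite{Baryshnikov}).

The paper is organized as follows. Section \ref{sec:prelim} contains the motivic and topological preliminaries, and the passage from polyhedra to smooth varieties. The two parts of Theorem A are proved in Sections \ref{sec:sufficient} and \ref{sec:necessary}, and Theorem C in Section \ref{sec:fields}.

\subsection*{Notation and conventions}

Rings are commutative, and projective modules are finitely generated. We identify projective modules with vector bundles, and write $P_K=P\otimes_kK$. Unless otherwise stated, homology and cohomology have coefficients in $\Z/2$. We fix an integer $r\geq 2$.

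\section{Preliminaries}\label{sec:prelim}

\subsection{The stabilization of $\A^r\setminus 0$}

In this subsection, $k$ has characteristic $0$ and all constructions are performed in the category of pointed motivic spaces over $k$. We write $S^{p,q}=S^{p-q}\wedge\gm^{\wedge q}$ and $Q=\A^r\setminus 0\simeq S^{2r-1,r}$. We will use the following results.
\begin{itemize}
\item[(a)] The space $Q$ is $(r-2)$-connected, and $\bpi_{r-1}(Q)\to\bpi_r(\Sigma Q)$ is an isomorphism. If $r\geq 3$, then $\bpi_i(Q)\to\bpi_{i+1}(\Sigma Q)$ is bijective for $i\leq 2r-4$ and surjective for $i=2r-3$. Taking $\gm$-loops does not decrease connectivity (\cite[Theorems 6.13, 6.40 and 6.61]{Morel}).
\item[(b)] If $p-q\geq 2$ and $q\geq 2$, then the fiber of $S^{p,q}\to\Omega^{2,1}S^{p+2,q+1}$ is weakly $S^{a,2q}$-cellular, where $a=\min(2p-1,p+2q-1)$. In particular, it is $(a-2q-1)$-connected (\cite[Theorem 1]{ABH}).
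\item[(c)] If $Z$ is a connected motivic space, then $Z\to\Omega\Sigma Z$ is identified with the inclusion of $Z$ in its James construction $J(Z)$ (\cite[Proposition 5.2]{WW}).
\end{itemize}

\begin{prop}\label{prop:stable}
The map $Q\to\Omega^\infty\Sigma^\infty Q$ induces an isomorphism on $\bpi_i$ for $i<\delta(r)$.
\end{prop}

\begin{proof}
The target is the colimit of the spaces $Z_n=\Omega^{2n+1,n}S^{2(r+n),r+n}$ for $n\geq 0$, and $Z_0=\Omega\Sigma Q$. By (b), the fiber of $S^{2(r+n),r+n}\to\Omega^{2,1}S^{2(r+n+1),r+n+1}$ is $(2r+2n-2)$-connected. The fiber of $Z_n\to Z_{n+1}$ is therefore $(2r+n-3)$-connected, and $Z_0\to\Omega^\infty\Sigma^\infty Q$ is an isomorphism on $\bpi_i$ for $i\leq 2r-3$.

In view of (a), it only remains to see that $\bpi_5(Q)\to\bpi_5(\Omega\Sigma Q)$ is injective when $r=4$. In this case $Q$ is equivalent to the quadric $Q_7$ of split octonions of norm one, which has a multiplication with a strict unit. Multiplying words from left to right gives a retraction $J(Q_7)\to Q_7$, and we conclude by (c).
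\end{proof}

\subsection{Maps defined on a product with a torus}

Let $T=(S^1)^N$, and let $\theta_1,\ldots,\theta_N$ be the standard generators of the exterior algebra $H^*(T)$. For distinct $i,l\in\{0,\ldots,N\}$, let $T_{il}\simeq (S^1)^{N-1}$ be the subtorus on which the coordinates of index $i$ and $l$ agree, the coordinate of index $0$ being $1$ by convention.

We consider words $w=(w_1,\ldots,w_m)$ in the letters $0,\ldots,N$. A word is \emph{degenerate} if one of its letters is $0$. It is \emph{reduced} if its letters are distinct and nonzero, and we then set $\theta_w=\theta_{w_1}\cdots\theta_{w_m}$. Two words are \emph{$(i,l)$-adjacent} if they differ in exactly one position, where their letters are $i$ and $l$.

\begin{lem}\label{lem:words}
Let $m<N$, and let a class $c(w)\in H^m(T)$ be given for each word $w$ of length $m$. Suppose that $c(w)=0$ for degenerate $w$, and that $c(w)$ and $c(w')$ agree on $T_{il}$ whenever $w$ and $w'$ are $(i,l)$-adjacent. Then there is $\kappa\in\Z/2$ such that $c(w)=\kappa\theta_w$ for all reduced $w$.
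\end{lem}

\begin{proof}
Let $w$ be reduced. Replacing the letter $w_j$ by $0$ shows that $c(w)$ vanishes on $T_{w_j0}$, so that it is divisible by $\theta_{w_j}$. As this holds for all $j$, we get $c(w)=\kappa(w)\theta_w$. If $w$ and $w'$ are reduced and $(i,l)$-adjacent, then $\theta_w$ and $\theta_{w'}$ have the same nonzero restriction to $T_{il}$, and so $\kappa(w)=\kappa(w')$. Since $m<N$, any two reduced words are joined by a chain of adjacent reduced words.
\end{proof}

Let $\square=[0,1]^r$ and let $\partial\square\simeq S^{r-1}$ be its boundary, pointed by the origin $o$. Let $G$ be $S^{2r-1}$, or $SU(3)$ if $r=2$, and let $\iota$ be the generator of $H^{2r-1}(G)$. To a map $\alpha:\partial\square\times T\to G$ we attach the slant product
\[
a(\alpha)=\alpha^*\iota/[\partial\square]\in H^r(T).
\]
Given $\mu:\partial\square\times\partial\square\times T\to G$, we set $\mu_0(t)=\mu(o,o,t)$, $\mu_1(x,t)=\mu(x,o,t)$ and $\mu_2(x,t)=\mu(o,x,t)$.

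\begin{lem}\label{lem:hopf}
Suppose that $r\neq 2,4$, that $G=S^{2r-1}$ and that $N=2r$. If $\mu_0^*\iota=0$, then $a(\mu_1)a(\mu_2)=0$.
\end{lem}

\begin{proof}
Set $m=2r-1$. The space $W=\partial\square\times\partial\square\times T$ is a product of spheres of total dimension $2m$. For a nonempty set $A$ of factors, let $q_A:W\to S^A$ be the projection onto their smash product, and let $x_A$ be the pullback of the generator. Write $\mu^*\iota=\sum c_Ax_A$. The sum of the suspensions of the $q_A$ is a homotopy equivalence $\Sigma W\to\bigvee\Sigma S^A$. Hence the composite of $\mu$ with $S^m\to\Omega S^{m+1}$ is homotopic to a loop product $\prod_A g_A\circ q_A$, for suitable maps $g_A:S^A\to\Omega S^{m+1}$.

Let $z_1$ and $z_2$ be the generators of $H^*(\Omega S^{m+1})$ in degrees $m$ and $2m$. The class $z_1$ is primitive, the coproduct of $z_2$ is $z_2\otimes 1+z_1\otimes z_1+1\otimes z_2$, and $z_2$ evaluates on $\pi_{2m}(\Omega S^{m+1})$ as the Hopf invariant modulo $2$ (\cite[\S 3.C and \S 4.J]{Hatcher}). Since $m\neq 1,3,7$, this invariant vanishes by \cite{Adams}. Thus $g_A^*z_2=0$ for all $A$. Pulling back $z_1$ gives $(g_Aq_A)^*z_1=c_Ax_A$. Pulling back $z_2$, which vanishes on $S^m$, then gives
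\[
\sum_{\{A,A^c\}}c_Ac_{A^c}=0,
\]
where the sum is over unordered pairs of complementary sets of dimension $m$. If $A$ contains neither copy of $\partial\square$, then $c_A=0$ because $\mu_0^*\iota=0$. The remaining pairs are those which separate the two copies, and their contribution is $a(\mu_1)a(\mu_2)$.
\end{proof}

In the exceptional ranks, we use the multiplication of $G$ instead. Let $(r,G)$ be one of $(2,S^3)$, $(4,S^7)$ and $(2,SU(3))$. Then $G$ is $(2r-2)$-connected and $\pi_{2r-1}(G)=\Z$. The group $\pi_{4r-2}(G)$ is cyclic of order $12$, $120$ and $6$ respectively, and it is generated by the Samelson product of a generator of $\pi_{2r-1}(G)$ with itself (\cite{James}, \cite{Bott}). Here the Samelson product is induced by the map $G\wedge G\to G$ sending $(g,h)$ to $(gh)(hg)^{-1}$.

\begin{lem}\label{lem:samelson}
In these three cases, one can attach to every map $\mu:\partial\square\times\partial\square\times T\to G$ a class $c(\mu)\in H^{2r}(T)$ with the following properties.
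\begin{enumerate}
\item It depends only on the free homotopy class of $\mu$, and its formation commutes with restriction to the subtori $T_{il}$.
\item It vanishes if $\mu$ extends to $\square\times\partial\square\times T$ or to $\partial\square\times\square\times T$.
\item If $\mu'(x,x',t)=\mu(x',x,t)$, then $c(\mu')=c(\mu)+a(\mu_1)a(\mu_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $I\subset\{1,\ldots,N\}$, let $q_I:T_+\to (S^1)^{\wedge I}$ be the projection. For $n\geq 1$, composition with these maps gives an isomorphism
\begin{equation}\label{eqn:split}
\bigoplus_I\pi_{n+|I|}(G)\simeq [S^n\wedge T_+,G]=\pi_n(\mathrm{Map}(T,G)).
\end{equation}
For $n=2r-2$ and $\xi=(\xi_I)$ in this group, we set $\bar\xi=\sum_{|I|=2r}(\xi_I \bmod 2)\,\theta_I$, using $\pi_{4r-2}(G)/2=\Z/2$. The restriction of $q_I$ to $T_{il}$ is either another such projection, or constant, or it factors through the diagonal $S^1\to S^1\wedge S^1$, which is null-homotopic. So $\xi\mapsto\bar\xi$ commutes with restriction to $T_{il}$.

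Replacing $\mu$ by $\mu\mu_0^{-1}$, we arrange that $\mu_0=1$. This does not change $a(\mu_1)$ and $a(\mu_2)$, since $\iota$ is primitive. If $f,g:\partial\square\times\partial\square\to\mathrm{Map}(T,G)$ are pointed maps which agree on the wedge, then $fg^{-1}$ defines an element $D(f,g)$ of $\pi_{2r-2}(\mathrm{Map}(T,G))$. It is the usual difference class of $f$ and $g$, because multiplying both maps by $g^{-1}$ does not alter that class. In particular, $D(f,h)=D(f,g)+D(g,h)$. Write $\mu_1\mu_2$ for the map $\mu_1(x,t)\mu_2(x',t)$ and $\mu_2\mu_1$ for the product in the opposite order. We define
\[
c(\mu)=\overline{D(\mu,\mu_1\mu_2)}.
\]
Property (1) is clear from the construction. In the situation of (2), the map $\mu(\mu_1\mu_2)^{-1}$ extends to the contractible space $\square\wedge\partial\square\wedge T_+$.

Exchanging the two variables changes difference classes by at most a sign. Thus $c(\mu')=\overline{D(\mu,\mu_2\mu_1)}$, and $c(\mu')-c(\mu)=\overline{D(\mu_1\mu_2,\mu_2\mu_1)}$. The last difference class is the Samelson product of $\mu_1$ and $\mu_2$ in $\mathrm{Map}(T,G)$, which is biadditive. Decompose $\mu_1=(\alpha_I)$ and $\mu_2=(\beta_J)$ by \eqref{eqn:split}, with $n=r-1$. The pair $(I,J)$ contributes $0$ if $I\cap J\neq\emptyset$, again because the diagonal of $S^1$ is null in $S^1\wedge S^1$. Otherwise it contributes $\pm\langle\alpha_I,\beta_J\rangle$ to the component $I\cup J$. As $\alpha_I=0$ for $|I|<r$, and likewise for $\beta_J$, only the pairs with $|I|=|J|=r$ contribute to components of size $2r$. For these, $\alpha_I$ and $\beta_J$ are integers which reduce to the coefficients of $a(\mu_1)$ and $a(\mu_2)$. This proves (3).
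\end{proof}

\subsection{From polyhedra to smooth varieties}

Let $\Lambda=\C[t_1^{\pm1},\ldots,t_N^{\pm 1}]$ and $\mathbb T=\Spec\Lambda$. By a \emph{compact torus} in $\mathbb T$ we mean a product $\tau$ of $N$ circles centered at the origin, of arbitrary radii. We identify it with $T$ by means of the arguments of the $t_i$.

Let $K$ be a finite simplicial complex with $n$ vertices. We realize it in the hyperplane $H\subset\A^n_{\C}$ of equation $\sum x_i=1$, and denote by $K_{\C}\subset H$ the union of the affine spans of its simplices. The coordinate ring $\Lambda[K]$ of $K_{\C}\times\mathbb T$ is the ring of continuous $\Lambda$-valued functions on $K$ which are polynomial on each simplex (\cite{Billera}). Restriction to a subcomplex is surjective, so that projective modules can be constructed by Milnor patching. A projective $\Lambda[K]$-module defines a complex vector bundle on $K\times\mathbb T(\C)$.

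Our first step is to approximate $K$ inside the fibers of a single function on a smooth variety.

\begin{lem}\label{lem:approx}
Suppose that $\dim K\leq d$. There are an affine open subset $Y\subset\A^{d+1}_{\C}$, morphisms $\pi:Y\to H$ and $\rho:Y\to\gm$, and for all small real $v>0$ continuous maps $\lambda_v:K\to\rho^{-1}(v)$, such that $\pi\lambda_v$ converges uniformly to the inclusion of $K$ as $v\to 0$.
\end{lem}

\begin{proof}
View $\A^{d+1}$ as the space of monic polynomials $F(Z)$ of degree $d+1$. Choose distinct complex numbers $c_1,\ldots,c_n$ of modulus $1$, and set
\[
\varphi_i(F)=\frac{c_iF'(c_i)}{F(c_i)}=\sum_{F(\xi)=0}\frac{c_i}{c_i-\xi},\qquad \Phi=\sum_i\varphi_i.
\]
Let $Y$ be the open set where the $F(c_i)$ and $\Phi$ are nonzero, and put $\pi=(\varphi_i/\Phi)_i$ and $\rho=1/\Phi$.

For $x\in K$, $v>0$ and $\omega\in\C$ with $|\omega-1|\leq 1/2$, set
\[
\xi_i=\frac{c_i\,\omega x_i}{v+\omega x_i},\qquad F_{x,\omega}(Z)=Z^{d+1}\prod_{i=1}^n(1-\xi_i/Z).
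\]
This is a monic polynomial of degree $d+1$, since at most $d+1$ of the $x_i$ are nonzero. As $\omega x_j/v$ has nonnegative real part, $\xi_j/c_j$ lies in the closed disc with diameter $[0,1]$. Hence $\xi_j$ stays at a distance bounded below from $c_i$ for $i\neq j$. On the other hand, $c_i/(c_i-\xi_i)=1+\omega x_i/v$. We obtain
\[
v\,\varphi_i(F_{x,\omega})=\omega x_i+O(v),\qquad v\,\Phi(F_{x,\omega})=\omega+O(v),
\]
uniformly in $x$ and $\omega$. These functions are holomorphic in $\omega$. By Rouch\'e's theorem, for small $v$ the equation $v\,\Phi(F_{x,\omega})=1$ has a unique solution $\omega(x)$. It is continuous in $x$ and equal to $1+O(v)$. We take $\lambda_v(x)=F_{x,\omega(x)}$.
\end{proof}

Let now $\Gamma$ be a finite group acting on a finite set $S$, and acting freely on an irreducible smooth affine complex variety $\tilde B$ with quotient $B$. Let
\[
k=\C(B)(t_1,\ldots,t_N,v),
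\]
and let $L$ be the \'etale $k$-algebra defined by the cover $(\tilde B\times S)/\Gamma\to B$. Suppose that we are given the following data:
\begin{itemize}
\item a finite simplicial complex $\Pi$ with a simplicial action of $\Gamma$, and an invariant function $\zeta\in\Lambda[\Pi]$;
\item a $\Gamma$-equivariant projective $\Lambda[\Pi]$-module $E$ of rank $r$;
\item elements $e_s\in E$ for $s\in S$, with $\gamma e_s=e_{\gamma s}$, which are unimodular over $\Lambda[\Pi][1/\zeta]$.
\end{itemize}
For a compact torus $\tau$, write $C^{(j)}$ for the set of points of $\Pi^{(j)}\times\tau$ where $|\zeta|\geq 1$, where $\Pi^{(j)}$ is the $j$-skeleton. We call a continuous section $\sigma$ of $E\setminus 0$ over $C^{(d)}$ \emph{$d$-invariant} if its restriction to $C^{(d-1)}$ is homotopic, through sections of $E\setminus 0$, to each of its translates under $\Gamma$. If $\det E$ is equivariantly trivialized, we use the same term for sections of the bundle of frames of $E\oplus\C$ of determinant one.

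\begin{prop}\label{prop:smooth}
For every $d\geq 1$, there are a smooth affine $k$-scheme $X=\Spec R$ of pure dimension $d$ and a projective $R$-module $P$ of rank $r$ such that:
\begin{enumerate}
\item $P_L$ splits;
\item if $P$ splits, then $E\setminus 0$ has a $d$-invariant section for some compact torus $\tau$;
\item if $\det E$ is equivariantly trivial, then $\det P$ is trivial, and the freeness of $P\oplus R$ implies that $E\oplus\C$ has a $d$-invariant frame for some compact torus $\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
We first make the action free. Let $J=\Gamma*\Gamma$ be the join, a connected graph on which $\Gamma$ acts freely, and set
\[
\tilde K=(\Pi^{(d)}\times J^{(0)})\cup(\Pi^{(d-1)}\times J).
\]
Triangulate $\tilde K$ equivariantly, finely enough for $\tilde K\to K=\tilde K/\Gamma$ to be a simplicial covering, and pull back the data from $\Pi$. Then $\dim K\leq d$, and $\tilde K_{\C}\to K_{\C}$ is a $\Gamma$-torsor. Let $\Omega\subset K_{\C}\times\mathbb T$ be the locus where $\zeta\neq 0$, and $\tilde\Omega$ its preimage. The module $E$ descends to $\Omega$, and the $e_s$ form a unimodular element of its pullback to $(\tilde\Omega\times S)/\Gamma$.

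The scheme $\Omega$ is closed in a principal open subset of $H\times\mathbb T$. Finite \'etale covers and projective modules lift to the henselization along $\Omega$, uniquely up to isomorphism (\cite[Tags 09ZL and 0D4A]{Stacks}). Any lift of a unimodular element is unimodular there. We thus find an \'etale morphism $\nu:U\to H\times\mathbb T$, with $U$ affine and containing $\Omega$ as a closed subscheme, a $\Gamma$-torsor $\tilde U\to U$ extending $\tilde\Omega$, and a vector bundle $E_U$ extending $E$ which splits over $(\tilde U\times S)/\Gamma$. In case (3), we also lift the trivialization of the determinant.

Take $Y$ as in Lemma \ref{lem:approx}, and set
\[
\tilde{\mathscr Y}=\tilde U\times_{H\times\mathbb T}(Y\times\mathbb T),\qquad \mathscr X=(\tilde{\mathscr Y}\times\tilde B)/\Gamma.
\]
The function $\rho$, whose value we denote by $v$, gives a morphism $\mathscr X\to B\times\mathbb T\times\gm$. Let $X$ be its generic fiber, and $P$ the pullback of $E_U$ along $\mathscr X\to U$. The generic fiber of $\rho$ is smooth of dimension $d$, since we are in characteristic $0$, and $\tilde{\mathscr Y}$ is \'etale over $Y\times\mathbb T$. So $X$ is smooth and affine of pure dimension $d$. (It is not empty in our applications, where $P$ does not split.) The scheme $X_L$ maps to $(\tilde U\times S)/\Gamma$ over $U$, whence (1).

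Suppose that $P$ splits. A unimodular element extends to the part of $\mathscr X$ where some nonzero $h\in\mathcal O(B)[t_1,\ldots,t_N,v]$ is invertible. Write $h=v^e(h_0+vh_1)$ with $h_0\neq 0$, and let $g\,t^\alpha$, with $g\in\mathcal O(B)$, be the term of $h_0$ whose exponent is lexicographically smallest. The open set $\{g\neq 0\}\subset\tilde B(\C)$ is connected and $\Gamma$-stable, so it contains a compact, path connected, $\Gamma$-stable subset $\Xi$. Choose the radii of $\tau$ so that $|t_1|\ll\cdots\ll|t_N|\ll1$. Then the term $g\,t^\alpha$ dominates and $h_0$ has no zero on $\Xi\times\tau$. Consequently, $h$ has no zero on $\Xi\times\tau\times\{v\}$ for all small $v>0$.

Let $C\subset K\times\tau$ be the compact set where $|\zeta|\geq 1$, and let $\tilde C\subset\tilde K\times\tau$ be its preimage. Then $C\subset\Omega(\C)$, and $\nu$ restricts to a homeomorphism between neighborhoods of $C$ in $U(\C)$ and in $(H\times\mathbb T)(\C)$. For small $v$, the formula $(x,t)\mapsto\nu^{-1}(\pi\lambda_v(x),t)$ therefore defines a map $C\to U(\C)$, homotopic to the inclusion along straight lines. The pullbacks of $\tilde U$ and $E_U$ under this map are thus isomorphic to $\tilde C$ and $E$. Together with $\lambda_v$, it gives an equivariant map
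\[
\tilde C\times\Xi\longrightarrow(\tilde{\mathscr Y}\times\tilde B)(\C)
\]
which lies over $\Xi\times\tau\times\{v\}$. Pulling back the unimodular element, we get an equivariant section of $E\setminus 0$ over $\tilde C\times\Xi$.

Fix a vertex $j\in J$ and a point $\beta\in\Xi$, and let $\sigma$ be the restriction of this section to $C^{(d)}\times\{j\}\times\{\beta\}$. By equivariance, $\gamma\sigma$ is its restriction to $C^{(d)}\times\{\gamma j\}\times\{\gamma\beta\}$. Paths from $j$ to $\gamma j$ and from $\beta$ to $\gamma\beta$ give a homotopy between the two over $C^{(d-1)}$. This proves (2). For (3), rescale a basis of $P\oplus R$ so that it has determinant one, and apply the same argument to the bundle of frames.
\end{proof}

\section{A sufficient condition for descent}\label{sec:sufficient}

Let $k$ be a field of characteristic $0$, let $X$ be a smooth affine $k$-scheme of dimension $d$, and let $E$ be the vector bundle of a projective module $P$ of rank $r$. Write $E^\circ$ for the complement of the zero section. In the stable motivic homotopy category $\mathrm{SH}(X)$, there is a cofiber sequence
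\begin{equation}\label{eqn:euler}
\Sigma^\infty_+E^\circ\longrightarrow\one_X\stackrel{e(P)}\longrightarrow\Sigma^\infty\mathrm{Th}(E),
\end{equation}
whose second map is the \emph{stable Euler class}. It commutes with base change, and it vanishes if $P$ splits. The first part of Theorem A is the conjunction of the next two statements.

\begin{prop}\label{prop:euler}
If $d\leq\delta(r)$ and $e(P)=0$, then $P$ splits.
\end{prop}

\begin{proof}
Let $\mathscr F$ be the motivic localization of $E^\circ$ over $X$. Because of the $\A^1$-fiber sequence $\A^r\setminus 0\to BGL_{r-1}\to BGL_r$, a section of $\mathscr F$ provides a lift of the classifying map of $E$ to $BGL_{r-1}$ in the motivic homotopy category. By the representability of vector bundles on smooth affine schemes (\cite[Theorem 1]{AHW}), $P$ then splits; compare \cite[Theorem 8.14]{Morel}. It is therefore enough to find a section of $\mathscr F$.

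Let $\mathscr S$ be the fiber of $\Omega^\infty\Sigma^\infty_+E^\circ\to\Omega^\infty\one_X$ over the unit section. By \eqref{eqn:euler}, the vanishing of $e(P)$ means that $\mathscr S$ has a section. There is a natural map $\mathscr F\to\mathscr S$, which we regard as a map of sheaves of spaces on the small Nisnevich site of $X$. On an open set where $E$ is trivial, it is the restriction of $Q\to\Omega^\infty\Sigma^\infty Q$. By Proposition \ref{prop:stable}, it induces an equivalence between the Postnikov truncations in degrees $<\delta(r)$. The truncation $\mathscr F'$ of $\mathscr F$ thus has a section. The fibers of $\mathscr F\to\mathscr F'$ are $(\delta(r)-1)$-connected, and the Nisnevich site of $X$ has homotopy dimension at most $d$ (\cite[Theorem 3.7.7.1]{Lurie}). Since $d\leq\delta(r)$, the section lifts to $\mathscr F$.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $L_1,\ldots,L_m$ be finite extensions of $k$ whose degrees have greatest common divisor $1$. If $e(P_{L_i})=0$ for all $i$, then $e(P)=0$.
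\end{lem}

\begin{proof}
The ring $\mathrm{End}(\one_k)=GW(k)$ acts on the group containing $e(P)$. Let $I$ be the annihilator of $e(P)$. For $a\in L_i^\times$, the trace form $\mathrm{Tr}_{L_i/k}\langle a\rangle$ is an endomorphism of $\one_k$ which factors through the projection $\Sigma^\infty_+\Spec L_i\to\one_k$ (\cite[Theorem 1.9 and \S 3]{Hoyois}). It therefore lies in $I$. By the assumption on the degrees, $I$ contains an element of rank $1$. Multiplying it by the hyperbolic plane $h$, we see that $h\in I$. Finally, some $L_i$ has odd degree, and then $a$ can be chosen so that $\mathrm{Tr}_{L_i/k}\langle a\rangle=\langle 1\rangle+nh$ for some $n$ (\cite[VII, Theorem 2.2]{Lam}). Hence $1\in I$.
\end{proof}

\section{A necessary condition for descent}\label{sec:necessary}

We now prove the second part of Theorem A. Taking products with affine spaces, we may assume that $d=\delta(r)+1$. Thus $d=2r-1$ if $r=2,4$, and $d=2r-2$ otherwise. In all cases $d\geq r$.

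Let $\Gamma$ be the symmetric group on three letters. Let $S$ be the disjoint union of the standard $\Gamma$-set with three elements and the $\Gamma$-set with two elements defined by the sign. Each element of $S$ is moved by a transposition. Let $\tilde B\subset\A^3$ be the set of triples of distinct numbers, and let $N=2r+1$. The field $k$ of Proposition \ref{prop:smooth} is then purely transcendental over $\C$, and $L$ is the product of a cubic and a quadratic extension of $k$. We have to construct data $(\Pi,\zeta,E,e_s)$ which admit no $d$-invariant section.

\subsection{The polyhedron}

We start with a family of spheres in $\A^r\setminus 0$. Let $\Theta$ be the graph whose vertices are the words $u$ of length $r$ in the letters $0,\ldots,N$, and whose edges join adjacent words. Put $t_0=1$. For $1\leq j\leq r$, let $z_j:\Theta\to\Lambda$ be affine on each edge, with $z_j(u)=t_{u_j}$. Let $D$ be the polyhedron obtained from $\partial\square\times\Theta$ by attaching a cube $\square\times\{u\}$ for each degenerate word $u$, and by identifying all the points $(o,u)$, for $u$ a vertex, to a single point $*$. We write $\Sigma_u=\partial\square\times\{u\}\subset D$. Define $y:D\to\Lambda^r$ by
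\[
y_j=1+(z_j-1)x_j,
\]
where $x_1,\ldots,x_r$ are the coordinates of $\square$. Note that $y(*)=(1,\ldots,1)$. Define $\zeta_D:D\to\Lambda$ to be $1$ on the attached cubes, and
\begin{align*}
\zeta_D&=\big((1-w)t_i+wt_l\big)\big((1-w)t_i^{-1}+wt_l^{-1}\big)\\
&=1+w(1-w)(t_i/t_l+t_l/t_i-2)
\end{align*}
on $\partial\square\times[u,u']$, where $u$ and $u'$ are $(i,l)$-adjacent and $w\in[0,1]$ is the coordinate on the edge. This function has the following properties.
\begin{itemize}
\item[(i)] It is equal to $1$ on each $\Sigma_u$. On $\partial\square\times[u,u']$, it takes real values $\geq 1$ over the subtorus $\tau_{il}$ of $\tau$ where $t_i$ and $t_l$ have the same argument.
\item[(ii)] The row $y$ is unimodular after inverting $\zeta_D$. Indeed, $y_j=1$ on a face $x_j=0$, while on a face $x_j=1$ the function $y_j=z_j$ is a unit or divides $\zeta_D$. On an attached cube, $y_j=1$ for any $j$ with $u_j=0$.
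\end{itemize}

Let $u^0=(1,\ldots,r)$, and let $\tau^0\subset\tau$ be the $r$-dimensional subtorus where $t_{r+1},\ldots,t_N$ are positive. The map $y:\Sigma_{u^0}\times\tau^0\to\C^r\setminus 0$ has degree $\pm1$. Indeed, its obvious extension to $\square\times\tau^0$ has a single zero, given by $t_j<0$ and $x_j=1/(1-t_j)$, and this zero is nondegenerate.

Next, we cap off $\Sigma_{u^0}$. We construct a closed $r$-manifold $\hat M=\square\cup M$, with $\square\cap M=\partial\square$, and a projective $\Lambda[\hat M]$-module $E_M$ of rank $r$ which is trivialized over $\square$. It comes with an element $f$ which is unimodular over $M$, and equal over $\square$ to the row $(1+(t_j-1)x_j)_j$.
\begin{itemize}
\item If $r\geq 3$, take $\hat M=(\R/2\Z)^r$. On the $j$-th circle, let $\mathcal L_j$ be obtained from the trivial line bundle on $[0,2]$ by identifying $1$ in the fiber at $0$ with $t_j$ in the fiber at $2$. It has the section $f_j$ equal to $1+(t_j-1)x_j$ on $[0,1]$ and to $t_j$ on $[1,2]$. Put $E_M=\bigoplus\mathcal L_j$ and $f=(f_j)$. As $M$ is covered by the sets $\{x_j\in[1,2]\}$, the element $f$ is unimodular over $M$.
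\item If $r=2$, let $M$ be a second square. The unimodular row $y$ on $\Sigma_{u^0}$ is the first column of a matrix $g\in SL_2(\Lambda[\partial\square])$. Glue the free modules on $M$ and $\square$ by $g$, and take $f=(1,0)$ on $M$.
\end{itemize}

Finally, let $\Pi$ be obtained by attaching $M$ to the product $D^S$ along the diagonal copy of $\Sigma_{u^0}$. The group $\Gamma$ permutes the factors of $D^S$ and acts trivially on $M$. We choose an equivariant triangulation of $\Pi$ which subdivides all the product cells, and for which $M$ is a subcomplex. Let $E$ be the equivariant module obtained by patching the free module of rank $r$ on $D^S$ with $E_M$ on $M$. We define
\[
\zeta=\prod_{s\in S}\zeta_D\circ\mathrm{pr}_s,\qquad e_s=y\circ\mathrm{pr}_s
\]
on $D^S$, and $\zeta=1$, $e_s=f$ on $M$. By (ii), these data satisfy the hypotheses of Proposition \ref{prop:smooth}. If $r=2$, then $\det E$ is equivariantly trivial.

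\subsection{The obstruction}

Suppose that $\sigma$ is a $d$-invariant section of $E\setminus 0$ for some compact torus $\tau$, or that $r=2$ and $\sigma$ is a $d$-invariant frame of $E\oplus\C$. Over $D^S$, the bundle $E$ is equivariantly trivial. After the usual retraction, $\sigma$ is there a map to $G$, where $G=S^{2r-1}$ in the first case and $G=SU(3)$ in the second.

For $s\in S$ and a word $u$, let $\sigma_{s,u}:\partial\square\times\tau\to G$ be the restriction of $\sigma$ to the copy of $\Sigma_u$ in the factor $s$, the other coordinates being $*$.

\begin{lem}\label{lem:parity}
There are elements $\varepsilon_s\in\Z/2$ such that $a(\sigma_{s,u})=\varepsilon_s\theta_u$ for all reduced words $u$. Moreover, $\varepsilon_{\gamma s}=\varepsilon_s$ for all $\gamma\in\Gamma$, and $\sum_s\varepsilon_s=1$.
\end{lem}

\begin{proof}
Since $\dim D=r\leq d$, each factor $D$ lies in $\Pi^{(d)}$. If $u$ is degenerate, then $\sigma_{s,u}$ extends over the attached cube, so that $a(\sigma_{s,u})=0$. If $u$ and $u'$ are $(i,l)$-adjacent, then by (i) the cylinder $\partial\square\times[u,u']$ gives a homotopy between $\sigma_{s,u}$ and $\sigma_{s,u'}$ over $\tau_{il}$. The first claim now follows from Lemma \ref{lem:words}. The second holds because $\sigma$ is $d$-invariant and $r-1\leq d-1$.

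In the $r$-skeleton of $(\Sigma_{u^0})^S$, the diagonal sphere is homologous to the sum of the factors. Hence $\sum\varepsilon_s$ is the value of $\sigma^*\iota$ on $\partial M\times\tau^0$. Suppose first that $G$ is a sphere. For any nowhere vanishing section of $E_M$ over $M\times\tau^0$, the degree on the boundary is, up to sign, the Euler number of $E_M$ on $\hat M\times\tau^0$. The section $f$ has degree $\pm1$, and so has $\sigma$. If $G=SU(3)$, the restriction of $\sigma$ to $\partial M\times\tau^0$ is the product of $\mathrm{diag}(g,1)$ with a map which extends to $M\times\tau^0$. As $\iota$ is primitive and restricts to the generator on $SU(2)$, the value is again the degree of $y$.
\end{proof}

We can therefore choose $s\in S$ with $\varepsilon_s=1$, and a transposition $\gamma$ with $s'=\gamma s\neq s$. Then $\varepsilon_{s'}=1$. For words $u$ and $u'$, let
\[
\mu_{u,u'}:\partial\square\times\partial\square\times\tau\longrightarrow G
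\]
be the restriction of $\sigma$ to the product of $\Sigma_u$ in the factor $s$ and $\Sigma_{u'}$ in the factor $s'$, the other coordinates being $*$. It is defined because $2r-2\leq d$. We will apply this to the reduced words
\[
p=(2,\ldots,r+1),\qquad q=(r+2,\ldots,2r+1).
\]
For $\mu=\mu_{p,q}$, Lemma \ref{lem:parity} gives
\begin{equation}\label{eqn:nonzero}
a(\mu_1)a(\mu_2)=\theta_2\theta_3\cdots\theta_{2r+1}\neq 0.
\end{equation}

\begin{prop}\label{prop:nosection}
There is no such $\sigma$.
\end{prop}

\begin{proof}
Suppose first that $r\neq 2,4$. We claim that $\theta_1\cdot\mu_0^*\iota=0$. Let $O\subset M$ be the circle $x_2=\cdots=x_r=0$, which passes through the base point of $D^S$, and let $\theta$ be the generator of $H^1(O)$. On the torus $O\times\tau$, the reduction of $c_1(E)$ is $\theta\theta_1$, and $f$ and $\sigma$ are two nowhere vanishing sections of $E$. Pulling back the Thom class of $E$ along the linear homotopy between them, we get a difference class $b\in H^{2r-1}(O\times\tau)$, which satisfies $Sq^2b=c_1(E)\,b$. But $Sq^2$ vanishes on the cohomology of a torus, so that $\theta\theta_1b=0$. Over the base point, $f$ is constant and $b$ restricts to $\mu_0^*\iota$. This proves the claim.

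It follows that $\mu_0^*\iota$ is divisible by $\theta_1$, and vanishes on the $2r$-dimensional subtorus $\tau_{10}$ where $t_1>0$. The class \eqref{eqn:nonzero} is nonzero on this subtorus. This contradicts Lemma \ref{lem:hopf}.

Suppose now that $r=2$ or $r=4$, so that $d=2r-1$. The product of a cell of $D$ in one factor with a sphere $\Sigma_u$ in another then lies in $\Pi^{(d)}$. Regard $(u,u')$ as a word of length $2r<N$. If it is degenerate, then $c(\mu_{u,u'})=0$ by Lemma \ref{lem:samelson}(2). If two such words are $(i,l)$-adjacent, then by (i) the corresponding maps are homotopic over $\tau_{il}$, so their classes agree there by Lemma \ref{lem:samelson}(1). Lemma \ref{lem:words} applies, and yields
\[
c(\mu_{p,q})=\kappa\,\theta_p\theta_q=c(\mu_{q,p}).
\]
On the other hand, the products $\Sigma_p\times\Sigma_q$ lie in $\Pi^{(d-1)}$, and $\gamma$ exchanges $s$ and $s'$. Since $\sigma$ is $d$-invariant, $\mu_{q,p}$ is homotopic to the map $(x,x',t)\mapsto\mu_{p,q}(x',x,t)$. By Lemma \ref{lem:samelson}(3) and \eqref{eqn:nonzero}, we get $c(\mu_{q,p})\neq c(\mu_{p,q})$, a contradiction.
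\end{proof}

By Propositions \ref{prop:smooth} and \ref{prop:nosection}, the module $P$ splits over the cubic and the quadratic factor of $L$, but does not split. Replacing $X$ by a suitable connected component, we may assume that it is connected. This completes the proof of Theorem A.

\begin{proof}[Proof of Corollary B]
Take $r=2$ and $d=3$. By the case $G=SU(3)$ of Proposition \ref{prop:nosection}, we may choose the component so that $P\oplus R$ is not free. In particular, $P$ is not free. Over both factors of $L$, the module $P$ splits and has trivial determinant, hence is free. Taking transfers, we see that $[P]-2\in K_0(R)$ is killed by $2$ and by $3$, so that $P$ is stably free. By Bass' cancellation theorem, $P\oplus R^2\simeq R^4$. Thus $P\oplus R$ is the kernel of a unimodular row of length $4$, and a row is completable exactly when its kernel is free.
\end{proof}

\begin{rem}
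By Lemma \ref{lem:transfer}, our examples satisfy $e(P)=0$. The bound in Proposition \ref{prop:euler} is therefore optimal in every rank as well. For $r\neq 2,4$, we only used that $\Gamma$ has no fixed point in $S$. In these ranks, one may thus take $\Gamma=\Z/6$, and both extensions cyclic.
\end{rem}

\section{The fields over which a module splits}\label{sec:fields}

In this last section we prove Theorem C. As we no longer control the dimension, we can work with a universal example and use \'etale cohomology.

Let $V=\Spec k[x]/(f)$. Let $B$ be an affine bundle over $\mathbb P^r_k$ whose total space is affine, and let $E$ be the pullback of $\mathcal O(1)^{\oplus r}$ to $B$. Over a separably closed field, $c_r(E)$ is nonzero in $H^{2r}_{\text{\'et}}(B)$. Let $Z\to B$ be the scheme of pairs $(e,\ell)\in E\times_BE^\vee$ with $\ell(e)=1$. It is an affine bundle over $E^\circ$, and its fibers are copies of the quadric $Q_{2r-1}$ of equation $\sum x_iy_i=1$. Let $X=\Spec R$ be the Weil restriction of $Z\times V$ along $B\times V\to B$. It is smooth and affine. We define $P$ to be the pullback of $E$ to $X$. Then $P_K$ splits if and only if there is a $B$-morphism $X_K\to Z_K$. Evaluation at a point of $V(K)$ is such a morphism.

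Conversely, let $\sigma:X_K\to Z_K$ be a $B$-morphism. Let $K_s$ be a separable closure of $K$, and let $S=V(K_s)$. Over $K_s$, the scheme $X$ is the fiber product over $B$ of copies of $Z$ indexed by $S$. Above a rational point of $B$, we get a morphism $\sigma_0:(Q_{2r-1})^S\to Q_{2r-1}$. The cohomology of $Q_{2r-1}$ over $K_s$ is an exterior algebra on one class $\iota$ of degree $2r-1$, so we can write
\[
\sigma_0^*\iota=\sum_{s\in S}\varepsilon_s\iota_s,\qquad\varepsilon_s\in\Z/2.
\]
Since $\sigma$ is defined over $K$, the set $S_1=\{s:\varepsilon_s=1\}$ is stable under $\mathrm{Gal}(K_s/K)$. It suffices to prove that it has exactly one element.

The composite of $\sigma$ with the diagonal $Z\to X$ is an endomorphism of $Z$ over $B$, which multiplies $\iota$ by $\sum\varepsilon_s$. In the Leray spectral sequence of $Z\to B$, the class $\iota$ transgresses to $c_r(E)\neq 0$. Hence $\sum\varepsilon_s=1$, and $S_1$ is not empty.

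If $S_1$ had two elements, restricting $\sigma_0$ to the corresponding factors would give a morphism $\mu:Q_{2r-1}\times Q_{2r-1}\to Q_{2r-1}$ over $K_s$ with $\mu^*\iota=\iota\otimes1+1\otimes\iota$. Form its Hopf construction in simplicial schemes. By the usual computation (\cite[Chapter I, Lemma 5.3]{SE}), the mapping cone has \'etale cohomology $(\Z/2)[U]/(U^3)$, with $U$ of degree $2r$. This is the cohomology of an \'etale homotopy type (\cite{Friedlander}), so it carries Steenrod operations, and $Sq^{2r}U=U^2\neq 0$. As $2r$ is not a power of $2$, the Adem relations express $Sq^{2r}$ in terms of operations of smaller positive degree. All of these vanish on $U$, which is a contradiction. Theorem C follows. \qed

\begin{rem}
Over a finite field $\mathbb F_q$ of odd order, we obtain a module of rank $3$ which splits over $\mathbb F_{q^2}$ and over $\mathbb F_{q^3}$ but not over $\mathbb F_q$. Over $\Q$, the polynomial $(x^2-13)(x^2-17)(x^2-221)$ gives a module of rank $3$ which splits over $\R$ and over every $\Q_p$, but not over $\Q$.
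\end{rem}

\end{document}
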